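# Which periodic boxes admit stable non-lamellar Turing patterns?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a generic Turing model with cubic kinetics show that three-dimensional systems often fail to reach a lamellar state. We determine exactly when this can happen near onset, for every periodic box and every degeneracy of the critical modes. A stable non-lamellar pattern of small amplitude exists if and only if four non-coplanar critical wave vectors sum to zero. For a cube with critical shell $n_x^2+n_y^2+n_z^2=n$, this holds precisely when $n$ is not a power of four. The proof classifies the stability of a two-parameter family of diamond networks against all critical modes. Outside two explicit curves of shapes, these networks are also nonlinearly stable in the infinite medium when slightly compressed. Consequently, at a fixed small distance from onset, every large cube of side $L$ carries at least a constant times $L^9$ of them.

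## I. Introduction

Turing showed in 1952 that diffusion can destabilize a uniform mixture of reacting chemicals [1]. The resulting patterns have since been produced in the laboratory [2] and imaged in three dimensions [3]. A convenient setting for their study is the generic model of Barrio *et al.* [4], in which cubic kinetics select stripes in the plane.

Leppänen *et al.* [5] simulated this model in a periodic cube. They found that random initial conditions tend to end in stable mixed states instead of lamellae, and they attributed this to competition between degenerate modes. Other numerical work has found twist grain boundaries [6] and several periodic networks [7] in related models.

The closest analytical work is that of Callahan and Knobloch. They treated the cubic lattices with 6, 8 and 12 critical wave vectors, including the cubic diamond pattern, which they call the double diamond [8]. They also derived its long-wavelength instabilities formally [9]. Larger critical spaces have been studied on planar lattices [10] and in examples with Dirichlet conditions [11]. For particular variational models, computer-assisted proofs give stability under symmetric perturbations in three dimensions [12] and under all perturbations of a given planar box [13]. In a three-dimensional box, however, the number of critical modes is unbounded, and a pattern stable on its own lattice may be destroyed by the other modes. We know of no earlier result covering all boxes.

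In this paper we give a necessary and sufficient condition for a periodic box to support a stable non-lamellar state near onset (Theorem 2). It rests on a classification of the resonances of diamond patterns of arbitrary shape (Theorem 1). We then prove stability at a distance from onset that does not depend on the box (Theorem 3).

## II. The Model

A *box* is $\mathbb R^3$ modulo any lattice. Its admissible wave vectors form the reciprocal lattice, which is $(2\pi/L)\mathbb Z^3$ for a cube of side $L$. A steady state in a box is *stable* if its family of translates is asymptotically stable in $H^2$, each nearby solution converging to a translate.

### A. Cubic Turing system

Without its quadratic term, the model of Refs. [4,5] is

$$
\begin{aligned}
\partial_tu&=D\delta\nabla^2u+\alpha u+v-\alpha r_1uv^2,\\
\partial_tv&=\delta\nabla^2v-\alpha u+\beta v+\alpha r_1uv^2 .
\end{aligned}\tag{1}
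$$

We assume $r_1>0$ and $-1<\beta<-\alpha<0$, as in all parameter sets of Ref. [5]. Write $U=(u,v)$ and $N(U)=\alpha r_1uv^2(-1,1)$. Put

$$\theta=1+\sqrt{1+\beta},\qquad D_c=\alpha/\theta^2<1,$$

and choose the unit of length so that $\delta=\theta(\theta-1)$. The linearization acts on a mode with $|k|^2=s$ by

$$
\mathsf L(s)=\begin{pmatrix}\alpha-D\delta s&1\\-\alpha&\beta-\delta s\end{pmatrix}.
$$

The trace is negative, and at $D=D_c$ the determinant is $D_c\delta^2(s-1)^2$. The critical wave vectors therefore form the unit sphere.

The critical right and left null vectors are $e\propto(1,-D_c\theta)$ and $\tilde e\propto(\theta,1)$. Since $D_c<1<\theta$, we can normalize them so that $\tilde e\cdot e=1$ and $\tilde e\cdot N(e)=-1$. Setting $D=D_c-\varepsilon^2(1-D_c)/\delta$, the critical eigenvalue is

$$
\sigma(s)=\varepsilon^2-\nu(s-1)^2+O(\varepsilon^4+\varepsilon^2|s-1|+|s-1|^3),\qquad \nu>0. \tag{2}
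$$

### B. Amplitude equation

Fix a box whose set $S$ of admissible unit wave vectors is nonempty. Let $P$ be the Fourier projection onto $S$.

We use the centre manifold theorem [14,15] in the following form. For small $\varepsilon$ there is a smooth locally invariant manifold through $U=0$, parametrized by $\varepsilon\psi=P(\tilde e\cdot U)$. It respects the symmetries of Eq. (1) and contains all small steady states. While it remains small, any solution approaches exponentially a solution on the manifold, and their initial coordinates differ by $o(\|U(0)\|)$ as $\varepsilon,U(0)\to0$. With $\tau=\varepsilon^2t$, the flow on the manifold is, on bounded sets, a smooth $O(\varepsilon^2)$ perturbation of

$$
\partial_\tau\psi=\psi-P(\psi^3). \tag{3}
$$

This is the gradient flow of $F$, the spatial mean of $\psi^4/4-\psi^2/2$. In the Fourier basis its Hessian is

$$
H_{ll'}=3\widehat{\psi^2}(l-l')-\delta_{ll'} . \tag{4}
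$$

We call an equilibrium $\psi$ a *strict minimum* if $H\ge0$ on $S$ and the kernel is spanned by the spatial derivatives of $\psi$.

**Lemma 1.** *Let $\psi$ be a strict minimum that is even or odd about some point. For small $\varepsilon$, Eq. (1) has a stable steady state $\varepsilon e\psi+O(\varepsilon^3)$. If $\zeta\in H^2$ and Eq. (3) carries $P(\tilde e\cdot\zeta)$ to a translate of $\psi$, then for small $\varepsilon$ the solution starting at $\varepsilon\zeta$ converges to a translate of this state.*

*Proof.* Both parities are preserved by Eq. (1), and the derivatives of $\psi$ have the opposite parity to $\psi$. The implicit function theorem therefore continues $\psi$ within its parity class. The translates of the continued state account for all the zero eigenvalues, and the other eigenvalues of the reduced flow stay uniformly negative. These translates thus attract a neighbourhood whose size in $\psi$ is independent of $\varepsilon$. The last assertion follows from the exponential approach to the manifold and continuous dependence over a finite interval of $\tau$. ∎

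The quartic part of $F$ couples unit vectors with $k_1+k_2+k_3+k_4=0$. Since $|k_2+k_3|=|k_1+k_4|$, such vectors satisfy

$$(k_1+k_2)\cdot(k_1+k_3)=k_2\cdot k_3-k_1\cdot k_4=0.$$

Hence the three vectors $(k_1+k_j)/2$, $j=2,3,4$, are mutually orthogonal, and their sum is $k_1$. If one vanishes, the quadruple consists of two antipodal pairs. In the plane this is the only possibility, a classical observation [16]. Otherwise, in suitable axes,

$$
k_1=(a,b,c),\quad k_2=(a,-b,-c),\quad k_3=(-a,b,-c),\quad k_4=(-a,-b,c), \tag{5}
$$

with $a,b,c>0$ and $a^2+b^2+c^2=1$. We call this a *skew quadruple*. Its *half-sides* $a,b,c$ are the lengths $|k_1+k_j|/2$.

Choose one vector from each antipodal pair in $S$. Write $\psi=\sum_j(z_je^{ik_j\cdot x}+\text{c.c.})$ and $I_j=|z_j|^2$. Counting terms gives

$$
F=-\sum_jI_j+3\Big(\sum_jI_j\Big)^2-\frac32\sum_jI_j^2+12\sum_Q\Big(\prod_{j\in Q}I_j\Big)^{1/2}\cos\Theta_Q . \tag{6}
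$$

Here $Q$ runs over the skew quadruples in $S$ up to overall sign, and $\Theta_Q$ is the sum of the phases of their four Fourier coefficients.

## III. Analytical Calculations

We first examine three patterns within their own modes. We then admit the rest of the critical sphere, and finally all wave vectors.

### A. Lamellae, diamonds and the gyroid

The lamellar state is $\psi=(2/\sqrt3)\cos k\cdot x$. On the modes $\pm k$, $H$ has eigenvalues $0$ and $2$, and on all other unit vectors it is the identity. Lamellae are therefore strict minima in every box.

The two networks we need are given by the familiar nodal functions [17]. The *diamond* belonging to the quadruple (5) is

$$
\psi_D=\sqrt{32/15}\,(\cos ax\cos by\cos cz+\sin ax\sin by\sin cz).
$$

It is a translate of the even function

$$
\frac{2}{\sqrt{15}}\,(\cos k_1\cdot x+\cos k_2\cdot x+\cos k_3\cdot x-\cos k_4\cdot x). \tag{7}
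$$

The *gyroid* is the odd function

$$
\psi_G=\frac4{\sqrt{21}}(\sin x'\cos y'+\sin y'\cos z'+\sin z'\cos x'),\qquad (x',y',z')=\frac{(x,y,z)}{\sqrt2}.
$$

Its twelve wave vectors are the oriented edges of a regular tetrahedron. Its skew quadruples are the three circuits through all four vertices, namely

$$\tfrac1{\sqrt2}\{(1,1,0),(1,-1,0),(-1,0,1),(-1,0,-1)\}$$

and its images under cyclic permutation of the coordinates. Any two of them share one vector and contain another with opposite signs. The three linear forms $\Theta_Q$ are therefore orthogonal, and hence independent.

Each network has $M$ mode pairs, each lying in $d$ quadruples, with $(M,d)=(4,1)$ or $(6,2)$. All $\Theta_Q$ equal $\pi$ and all $I_j$ equal $1/(6M-3-6d)$. By Eq. (6), these are critical points within their own modes. The Hessian in the variables $I_j$ is

$$
6\,\mathbf 1\mathbf 1^T+(6d-3)\,\mathrm{Id}-3\sum_Q\mathbf 1_Q\mathbf 1_Q^T , \tag{8}
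$$

where $\mathbf 1_Q$ is the indicator vector of $Q$. Its distinct eigenvalues are $15,3$ for the diamond and $21,9,3$ for the gyroid. The mixed derivatives in intensities and phases vanish. The phase Hessian is a positive multiple of $\sum_Q(\mathrm d\Theta_Q)^2$, whose three-dimensional kernel consists of the translations. Both networks are thus strict minima within their own modes.

### B. Resonances of the diamond

Call a skew quadruple *exceptional* if its half-sides, ordered as $a\le b\le c$, satisfy

$$
\text{(E1)}\quad a^{-2}=b^{-2}+c^{-2},\qquad\text{or}\qquad\text{(E2)}\quad a=b\ \text{ and }\ c^2\ge2a^2 .
$$

We call the eight vectors $\pm k_j$ the *core*, and we now regard Eq. (4) as a matrix indexed by the whole unit sphere.

**Theorem 1.** *For every diamond, $H$ has no entries between the core and the rest of the sphere. If the quadruple is not exceptional, then $H\ge(3-2\sqrt2)/5>0$ outside the core, so the diamond is a strict minimum in every box that admits it. If the quadruple is exceptional, $H$ has a negative direction supported on four points of the sphere.*

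*Proof.* We drop the ordering of $a,b,c$. Squaring $\psi_D$ gives

$$
\begin{aligned}
3\psi_D^2-1=\tfrac35+\tfrac85\big(&\cos2ax\cos2by+\cos2by\cos2cz+\cos2cz\cos2ax\\
&+\sin2ax\sin2by\sin2cz\big).
\end{aligned}
$$

Write $l=(aX,bY,cZ)$. A point with odd integers $X,Y,Z$ lies on the sphere only if it is in the core. This proves the first claim. It also shows that $P(\psi_D^3)$ is supported on the core, so $\psi_D$ is an equilibrium of Eq. (3).

The product of sines has wave vectors of length $2$ and links only antipodal core points. Outside the core, therefore,

$$
H=\tfrac15(3+2G). \tag{9}
$$

Here $G$ is the adjacency matrix of the graph joining unit vectors $l$ and $l-2q$, where

$$q\in\{(\pm a,\pm b,0),\ (\pm a,0,\pm c),\ (0,\pm b,\pm c)\}.$$

Call $q$ *active* at $l$ if $|l-2q|=1$, that is, if $l\cdot q=|q|^2$.

Suppose that two vectors $q,q'$ are active at a point $l$ outside the core. They cannot be opposite. After permuting and reflecting the axes, $q=(a,b,0)$ and there are three cases.

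1. If $q'=(-a,0,c)$, adding the two conditions gives $l\cdot(0,b,c)=1+a^2$. This is impossible for a unit vector.

2. If $q'=(a,0,c)$, then $a^2(X-1)=-b^2(Y-1)=-c^2(Z-1)=t$ for some $t\ne0$. The equation of the sphere gives $t=2/(a^{-2}+b^{-2}+c^{-2})$. Let $w_a,w_b,w_c$ be $a^{-2},b^{-2},c^{-2}$ normalized to have sum one. Then
$$(X,Y,Z)=(1+2w_a,\ 1-2w_b,\ 1-2w_c). \tag{10}$$
The two neighbours are adjacent to each other, and we call $l$ a *triangle point*. Exactly one of $|X|,|Y|,|Z|$ exceeds one, and it belongs to the axis shared by $q$ and $q'$.

3. If $q'=(a,-b,0)$, then
$$X=1+b^2/a^2,\qquad Y=0. \tag{11}$$
We call $l$ a *mirror point*. Its two neighbours are $(X-2,\pm2,Z)$.

Now suppose that three vectors are active at $l$. They cannot lie in one coordinate plane, since two would be opposite. They cannot lie in three different coordinate planes, by the last statement in case 2. Hence $l$ is both a triangle point and a mirror point. A coordinate in Eq. (10) must then vanish, so one of the weights equals $1/2$. This is (E1).

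If (E1) fails, all degrees are at most two, and the component of any triangle point is a triangle. Suppose that two mirror points are adjacent, the first being given by Eq. (11). The active vectors of the second also lie in the $xy$ plane. Since it has $Y=\pm2$, it must have $X=0$. Thus $a=b$, and the component is the square

$$
(\pm2a,0,h),\quad(0,\pm2a,h),\qquad h^2=c^2-2a^2 . \tag{12}
$$

This is (E2).

For a non-exceptional quadruple, every component is therefore a triangle or a path with at most three vertices. Hence $G\ge-\sqrt2$, and Eq. (9) gives the stated bound.

Conversely, under (E2) the square (12) lies on the sphere, and its adjacency matrix has the eigenvalue $-2$. Under (E1), label the axes so that $w_b=1/2$. Then $(a,\pm b,0)$ and $(a,0,c)$ are all active at the point (10). This point and these three neighbours form a square with one diagonal, whose least eigenvalue is $(1-\sqrt{17})/2$. Both eigenvalues are below $-3/2$, so $H$ has a negative direction. ∎

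### C. Arbitrary periodic boxes

To describe random initial conditions, take $U(0)=\varepsilon\zeta$. Here $\zeta$ is a random element of $H^2$ such that $P(\tilde e\cdot\zeta)$ has an everywhere positive density. A nondegenerate Gaussian field is an example. Let $\mathcal P_\varepsilon$ be the probability that the solution converges to a lamellar steady state.

**Theorem 2.** *Fix any box with $S\neq\emptyset$, and let $\varepsilon$ be sufficiently small.*

*(a) If $S$ contains no skew quadruple, every stable steady state in a fixed neighbourhood of $U=0$ is lamellar, and $\mathcal P_\varepsilon\to1$ as $\varepsilon\to0$. The same holds in every two-dimensional box with $S\ne\emptyset$.*

*(b) If $S$ contains a skew quadruple, Eq. (1) has a stable diamond or gyroid state, and $\limsup_{\varepsilon\to0}\mathcal P_\varepsilon<1$.*

*For a cube whose critical shell is $n_x^2+n_y^2+n_z^2=n$, case (a) occurs exactly when $n=4^j$ with $j\ge0$.*

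*Proof of (a).* By Eq. (6), the phases are constant under Eq. (3), and

$$
\dot I_j=2I_j\Big(1-6\sum_iI_i+3I_j\Big).
$$

The total intensity of a nonzero solution stays bounded away from zero and infinity. Almost surely one intensity, say $I_1$, is initially larger than all the others. Since $\partial_\tau\log(I_j/I_1)=-6(I_1-I_j)$, the ratios decrease exponentially to zero and $I_1\to1/3$. Lemma 1 and dominated convergence give $\mathcal P_\varepsilon\to1$.

For a small steady state, the coordinate $\phi=\varepsilon\psi$ satisfies

$$\varepsilon^2\phi-P\phi^3=O(\varepsilon^4|\phi|+\varepsilon^2|\phi|^3+|\phi|^5).$$

Pairing with $\phi$ gives $\phi=O(\varepsilon)$. As $\varepsilon\to0$, the rescaled steady states thus accumulate only at equilibria of Eq. (3). The zero equilibrium has a positive eigenvalue. An equilibrium with several nonzero intensities has them all equal to some $I$, and their differences grow at the rate $6I$. These instabilities persist for small $\varepsilon$. Stable states must therefore lie in the attracting neighbourhood of a lamellar state, and so are lamellar.

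*Proof of (b).* Among the skew quadruples in $S$, choose one whose largest half-side $c$ is as large as possible.

This choice limits the resonances of any pattern supported on $S$. Suppose that $l-l'=k-k'\neq0$, where $l,l'\in S$ and the vectors $k,k'$ belong to the pattern but $l$ does not. Then $\{l,-l',-k,k'\}$ is a skew quadruple with a half-side $|l-l'|/2$. Therefore

$$
|l-l'|\le2c. \tag{13}
$$

Apply this to the chosen diamond. Within $S$, its graph has only edges with $q=(\pm a,\pm b,0)$. All degrees are then at most two, and the vertices of degree two are mirror points. If no two of these are adjacent, $G\ge-\sqrt2$ on $S$ and the diamond is a strict minimum. Otherwise $a=b$ and $S$ contains the square (12). Since $S=-S$, both signs of $h$ occur, and we take $h\ge0$.

*Suppose $h>0$.* Then $S$ contains the skew quadruple

$$(2a,0,h),\quad(0,2a,-h),\quad(-a,-a,c),\quad(-a,-a,-c).$$

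Its squared half-sides are $c^2-h^2$ and $c(c\pm h)/2$. With $\rho=h/c\in(0,1)$, their reciprocals are in the ratio

$$1:(2-2\rho):(2+2\rho).$$

The largest reciprocal is attained only once, so (E2) fails. Condition (E1) holds only if $\rho=1/4$. In that case we use instead the quadruple $(\pm2a,0,h),(0,\pm2a,-h)$. Its reciprocal squared half-sides are in the ratio $15:1:1$, so it is not exceptional. In either case Theorem 1 supplies a strict minimum.

*Suppose $h=0$.* Then $a=1/2$ and $c=1/\sqrt2$. After a rotation by $45^\circ$ about the third axis, the core and the square form the twelve wave vectors of the gyroid. With sums over cyclic permutations,

$$
3\psi_G^2-1=\frac57-\frac47\sum\cos2x'\cos2y'+\frac{16}7\sum\sin x'\sin2y'\cos z' .
$$

The nonzero wave vectors here have lengths $2$ and $\sqrt3$, both greater than $2c=\sqrt2$. By Eq. (13), the gyroid modes decouple from the rest of $S$, on which $H=5/7$. The gyroid is therefore an equilibrium and a strict minimum.

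In every case we have a non-lamellar strict minimum. Its basin under Eq. (3) is open and so has positive probability. Lemma 1 and Fatou's lemma give (b).

*The cube.* If $n=4^j$, repeated reduction modulo four shows that the shell consists of six vectors on the axes. It contains no skew quadruple.

Otherwise we claim that $n=n_1^2+n_2^2+n_3^2$ with $n_1n_2\ne0$. This is clear if $n$ is not a square, since the shell is nonempty. If $n$ is a square, it is a square multiple of $\ell^2$ for an odd prime $\ell$. By Lagrange's theorem, $\ell=\ell_1+\ell_2$ with $\ell_1,\ell_2$ positive sums of two squares. In the identity $\ell^2=(\ell_1-\ell_2)^2+4\ell_1\ell_2$, the first term is odd and the second is a positive sum of two squares. This proves the claim. The shell then contains the skew quadruple

$$(n_1,n_2,n_3),\quad(n_1,-n_2,-n_3),\quad(-n_1,-n_3,n_2),\quad(-n_1,n_3,-n_2).\qquad∎$$

### D. Large boxes and the infinite medium

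In Theorem 2 the allowed range of $\varepsilon$ depends on the box. To remove this dependence we must control long-wave distortions. A diamond has six independent strains but only four wavelengths, so some strains meet no restoring force at leading order. A slight compression supplies one.

**Theorem 3.** *Let $\mathcal K$ be a compact set of non-exceptional skew quadruples. There is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$, with $\eta=\varepsilon^{3/2}$. Let $k_1,\dots,k_4$ have zero sum, lie within $2\eta$ of a member of $\mathcal K$, and satisfy*

$$\eta<|k_j|^2-1<2\eta .$$

*Then Eq. (1) has a steady state $U_*=\varepsilon e\psi+O(\varepsilon^2)$, with $\psi$ given by Eq. (7). It is stable in every box that admits the $k_j$. In $\mathbb R^3$, perturbations that are sufficiently small in $L^1\cap H^2$ are $O(t^{-3/4})$ in $H^2$.*

*Proof.* We reduce the Bloch eigenvalue problem to a finite matrix, as Mielke did for rolls [18]. Equation (1) has no self-adjoint linearization, so we also need an adapted inner product.

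*Existence.* Let $\Gamma$ be the lattice generated by the sums $k_i+k_j$, and put $\Gamma'=k_1+\Gamma$. Even functions with Fourier support in $\Gamma'$ form an invariant class. By the parity observation in Theorem 1, its only nearly critical modes are the four $\cos k_j\cdot x$. Equation (2) gives $\sigma(|k_j|^2)=\varepsilon^2(1+O(\varepsilon))$. Lyapunov–Schmidt reduction therefore yields the stationary form of Eq. (3) on these four modes, with an $O(\varepsilon)$ error in $C^1$. Since the matrix (8) is invertible, $U_*$ exists, uniformly over $\mathcal K$.

The linearization is $\mathcal L=\mathsf L(-\nabla^2)+\varepsilon^2V$, where $V=\psi^2N'(e)+O(\varepsilon)$ is even and has Fourier support in $\Gamma$. Let $\mathcal L(p)$ be its action on the modes $p+\Gamma'$, with $p$ shortest in its class modulo $\Gamma$. We claim that, for small $\varepsilon$, all its eigenvalues satisfy

$$
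\operatorname{Re}\lambda\le-\min(\varepsilon^3,\ \nu\eta|p|^2). \tag{14}
$$

Take any sequence with $\varepsilon\to0$ along which the quadruples and $p$ converge, together with eigenvalues satisfying $\operatorname{Re}\lambda\ge-\varepsilon^3$. By compactness, it suffices to show that eventually $\operatorname{Re}\lambda\le-\nu\eta|p|^2$.

*Reduction.* Only finitely many $m\in\Gamma'$ have $|m+p|\to1$. For these, let $\xi_m$ be the component of the eigenfunction along the critical eigenvector of $\mathsf L(|m+p|^2)$. On all remaining components, $\mathsf L-\lambda$ has a uniformly bounded inverse in a fixed half-plane $\operatorname{Re}\lambda>-\lambda_0$. Eliminating them gives

$$
\lambda\xi=\big[\operatorname{diag}\sigma(|m+p|^2)+\varepsilon^2K(p,\lambda)\big]\xi,\qquad|\xi|=1. \tag{15}
$$

The matrix $K$ and its derivatives in $p$ and $\lambda$ are uniformly bounded. Because $\tilde e\cdot N'(e)e=-3$, we have $K=-(H+1)+o(1)$, where $H$ is the matrix (4) on the limit points of $m+p$. Also $\sigma\le\varepsilon^2+O(\varepsilon^4)$, so

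$$\operatorname{Re}\lambda\le-\varepsilon^2\big(\langle H\xi,\xi\rangle+o(1)\big).$$

If $p$ had a nonzero limit, these points would lie outside the core. Theorem 1 would then contradict $\operatorname{Re}\lambda\ge-\varepsilon^3$. Hence $p\to0$, the index $m$ runs over the eight vectors $\pm k_j$, and $\langle H\xi,\xi\rangle\to0$.

*Long waves.* Let $T(p)$ be the matrix in Eq. (15) at $\lambda=0$, and let $J$ be the reflection $\xi_m\mapsto\xi_{-m}$. Since $V$ is even, $JK(p,\lambda)J=K(-p,\lambda)$. Moreover, $T(0)=-\varepsilon^2(H+O(\varepsilon))$.

The derivatives of $U_*$ give three independent null vectors of $T(0)$, all odd under $J$. The kernel of $H$ has dimension three. Hence the spectral projection $\Pi$ of $T(0)$ at zero satisfies $T(0)\Pi=0$ and differs by $O(\varepsilon)$ from the orthogonal projection onto $\ker H$. Put

$$\xi_\perp=(1-\Pi)\xi,\qquad W=\Pi^*\Pi+(1-\Pi)^*(1-\Pi)=1+O(\varepsilon).$$

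Then $W$ commutes with $J$, and $\xi_\perp\to0$. Since $\Pi\xi$ is odd, the even part of $\xi$ has norm at most $|\xi_\perp|$.

With $s_m=2m\cdot p+|p|^2$, Taylor's theorem gives

$$\sigma(|m+p|^2)-\sigma(|m|^2)=-\nu_ms_m^2-\mu_m|p|^2-2\mu_m\,m\cdot p .$$

Here $\nu_m\to\nu$, and $\mu_m=\mu_{-m}=2\nu(|m|^2-1)+O(\varepsilon^2)$ lies between $(2\nu+o(1))\eta$ and $(4\nu+o(1))\eta$. Define

$$
E=\varepsilon^2\langle H\xi_\perp,\xi_\perp\rangle+\sum_m(\nu_ms_m^2+\mu_m|p|^2)|\xi_m|^2 .
$$

This is comparable to $E_1^2+E_2^2+E_3^2$, where

$$E_1=\varepsilon|\xi_\perp|,\qquad E_2=\Big(\sum_m s_m^2|\xi_m|^2\Big)^{1/2},\qquad E_3=\eta^{1/2}|p|.$$

There are four contributions to $\langle T(p)\xi,W\xi\rangle$.

1. The matrix $T(0)$ contributes $\langle T(0)\xi_\perp,\xi_\perp\rangle=-\varepsilon^2\langle H\xi_\perp,\xi_\perp\rangle+O(\varepsilon E_1^2)$.

2. The matrix $-\operatorname{diag}(\nu_ms_m^2+\mu_m|p|^2)$ contributes minus the sum in $E$. The error due to $W-1$ is $O(\varepsilon|p|E_2+\varepsilon E_3^2)=O(\varepsilon^{1/4}E)$.

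3. The Hermitian matrix $B=-\operatorname{diag}(2\mu_m\,m\cdot p)$ anticommutes with $J$, so it pairs only the odd part of $\xi$ with the even part. Since $|B\xi|\le C\eta(E_2+|p|^2)$, its contribution has modulus at most
$$C(|B\xi|+\varepsilon\eta|p|)|\xi_\perp|\le C'\big(\varepsilon^{1/2}E_1E_2+|\xi_\perp|E_3^2+\eta^{1/2}E_1E_3\big)=o(E).$$

4. The part of $\varepsilon^2(K(p,0)-K(0,0))$ linear in $p$ also anticommutes with $J$. The whole term thus contributes $O(\varepsilon^2|p||\xi_\perp|+\varepsilon^2|p|^2)=O(\varepsilon^{1/4}E)$.

Finally, $K(p,\lambda)-K(p,0)=O(|\lambda|)$. Pairing Eq. (15) with $W\xi$ therefore gives

$$\lambda\,(1+O(\varepsilon))=-(1+o(1))E.$$

As $E\ge(2\nu+o(1))\eta|p|^2$, this proves Eq. (14).

At $p=0$, first-order perturbation theory shows that the eight small eigenvalues, divided by $\varepsilon^2$, tend to those of $-H$. Thus zero has algebraic multiplicity three and is due to translations. The rest of the spectrum of $\mathcal L(0)$ lies in the open left half-plane.

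*Nonlinear stability.* Now fix $\varepsilon$. A box admits only finitely many classes $p$. Equation (14) gives a spectral gap apart from the translations, and stability follows from the principle of linearized stability for a manifold of equilibria [14].

In $\mathbb R^3$ we use the standard diffusive argument [19]. For small $p$, let $\mathsf M(p)$ be a smooth $3\times3$ matrix representing $\mathcal L(p)$ on the spectral subspace that continues the kernel. We have $\mathsf M(0)=0$. Its first derivatives vanish at zero, because reflection reverses $p$ and acts as $-1$ on the kernel. The matrices $\mathsf M(p)/|p|^2$ are therefore bounded, with spectra in $\operatorname{Re}\lambda\le-\nu\eta$. It follows that

$$\|e^{t\mathsf M(p)}\|\le Ce^{-\nu\eta|p|^2t/2}.$$

All other Bloch components decay exponentially, uniformly in $p$, by sectoriality and compactness. The three critical Bloch coefficients of a function $f$ are bounded by $C\|f\|_{L^1}$. Parseval's identity then gives

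$$\|e^{t\mathcal L}f\|_{H^2}\le C(1+t)^{-3/4}\|f\|_{L^1\cap H^2}.$$

For a small perturbation $f$, the nonlinear remainder has $L^1\cap H^2$ norm at most $C\|f\|_{H^2}^2$. Put $R(t)=\sup_{s\le t}(1+s)^{3/4}\|f(s)\|_{H^2}$. Since

$$\int_0^t(1+t-s)^{-3/4}(1+s)^{-3/2}\,ds\le C(1+t)^{-3/4},$$

Duhamel's formula yields $R\le C(\|f(0)\|_{L^1\cap H^2}+R^2)$ as long as $R\le1$. By continuity, $R$ remains small for small data. ∎

For fixed $\varepsilon$, the admissible triples $(k_1,k_2,k_3)$ contain a nonempty open subset of $\mathbb R^9$. To see this, dilate a member of $\mathcal K$ by $1+3\eta/4$. For large $L$, this set contains at least a constant times $L^9$ points of $(2\pi/L)\mathbb Z^9$. Each set $\{\pm k_j\}$ arises from at most 48 triples. Hence **every sufficiently large cube carries at least $C_\varepsilon L^9$ stable diamonds, no two of them translates**, with $C_\varepsilon>0$. By comparison, it has only $O(L^3)$ unstable wave vectors on which to build lamellae.

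## IV. Discussion

We have shown that, near onset, the difference between two and three dimensions is due to skew quadruples. Degeneracy alone does not produce mixed states: without such a quadruple, one mode wins however many compete. A single skew quadruple guarantees a stable network, whatever other modes the box admits. These networks are metastable, since $F=-2/15$ for diamonds and $F=-1/7$ for the gyroid, compared with $F=-1/6$ for lamellae.

For the first parameter set of Ref. [5], $D_c\approx0.532$ and the critical wave number in the original units is $k_c\approx0.44$. With unit grid spacing and $L=50$, the number $(k_cL/2\pi)^2$ lies between the shells $n=12$ and $n=13$. Both fall under case (b) of Theorem 2. The diamonds also show that the generic model supports stable branched networks, whereas Ref. [5] obtained tubular structures mainly from the Gray–Scott model.

We have not estimated the admissible range of $\varepsilon$, so we do not identify the particular states in those simulations. In case (b) we prove that lamellae are missed with positive probability, but we do not compute that probability or list all stable states. How the probability behaves as the box grows remains open.

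## References

1. A. M. Turing, Phil. Trans. R. Soc. Lond. B **237**, 37 (1952).
2. V. Castets, E. Dulos, J. Boissonade and P. De Kepper, Phys. Rev. Lett. **64**, 2953 (1990).
3. T. Bánsági, V. K. Vanag and I. R. Epstein, Science **331**, 1309 (2011).
4. R. A. Barrio, C. Varea, J. L. Aragón and P. K. Maini, Bull. Math. Biol. **61**, 483 (1999).
5. T. Leppänen, M. Karttunen, K. Kaski, R. A. Barrio and L. Zhang, *A new dimension to Turing patterns*, arXiv:cond-mat/0211283.
6. A. De Wit, P. Borckmans and G. Dewel, Proc. Natl. Acad. Sci. USA **94**, 12765 (1997).
7. H. Shoji, K. Yamada, D. Ueyama and T. Ohta, Phys. Rev. E **75**, 046212 (2007).
8. T. K. Callahan and E. Knobloch, Nonlinearity **10**, 1179 (1997); Physica D **132**, 339 (1999).
9. T. K. Callahan and E. Knobloch, Phys. Rev. E **64**, 036214 (2001).
10. B. Dionne, M. Silber and A. C. Skeldon, Nonlinearity **10**, 321 (1997).
11. D. Mugnai and A. Pistoia, arXiv:math/0509013.
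12. J. B. van den Berg and J. F. Williams, arXiv:1912.00059.
13. J. B. van den Berg and D. Blanco, arXiv:2611.12826.
14. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chaps. 5 and 6.
15. M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011), Chap. 2.
16. A. Zygmund, Studia Math. **50**, 189 (1974).
17. H. G. von Schnering and R. Nesper, Z. Phys. B **83**, 407 (1991).
18. A. Mielke, Commun. Math. Phys. **189**, 829 (1997).
19. G. Schneider, Commun. Math. Phys. **178**, 679 (1996); M. Oh and K. Zumbrun, Arch. Ration. Mech. Anal. **196**, 1 (2010).
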